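# Effect of short-range order on the electronic structure and optical properties of binary alloys: sharp bounds without broadening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly the optical spectrum of a tight-binding alloy can depend on the arrangement of its atoms, at zero temperature, zero broadening and arbitrary disorder strength. Changing a fraction $\rho$ of the sites changes the integrated density of states by $O(\rho)$. We prove that it changes the absorption spectrum, in the bounded-Lipschitz distance, by $O(\rho\log(1/\rho))$ for almost every Fermi level. Hence every homogeneous 50-50 alloy with Warren-Cowley parameter $\alpha$ has a spectrum within $O\big((1+\alpha)\log\frac1{1+\alpha}\big)$ of that of the B2 crystal, and an open cluster of side $L$ gives the bulk spectrum with error $O(\log L/L)$. Both orders are optimal. The optical response can therefore be more sensitive to order than the density of states by a logarithm, and by no more.

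## I. Introduction

Equiatomic CuZn, or $\beta$-brass, is a body-centred cubic alloy that orders into the B2 structure near 730 K. Just above the transition its nearest-neighbour Warren-Cowley parameter is about $-0.18$ [1,2]. It is a standard test for theories of electrons in correlated disorder.

Tarafder, Chakrabarti, Saha and Mookerjee [1] used augmented space recursion to calculate its density of states, dielectric function and reflectivity as functions of $\alpha$. Their figures show the dielectric function responding to short-range order (SRO) more strongly than the density of states. The calculation rests on one model of the correlations and on a terminated continued fraction. Its accuracy was judged by comparison with other approximations.

For the density of states, rigorous control exists. Lenz, Müller and Veselić gave finite-volume error estimates [3]. Hislop and Marx, and Shamis, bounded its dependence on the law of the disorder [4].

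Less is known about the conductivity. Klein, Lenoble and Müller defined it as a measure, and Klein and Müller proved weak continuity at small disorder and positive temperature, without a rate [5]. Prodan [6] and Etter, Massatt, Luskin and Ortner [7] proved exponential convergence of finite-volume schemes. These results need a positive temperature $T$ and a positive broadening $\eta$. The exponent in [7] is proportional to $\min(T,\eta)$, and no rate is proved there for a plain open cluster. We know of no earlier general rate at $T=\eta=0$, which is the limit in which the spectra of [1] are defined.

In this paper we obtain the optimal rate in that limit, for metals as well as insulators. We use it to bound the effect of SRO without choosing a model for the correlations, and to give a cluster method that needs no terminator. No numerical calculations are reported.

## II. Density of states, current spectrum and dielectric function

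The lattice is $\mathbb Z^3\cup(\mathbb Z^3+\mathbf e)$, with $\mathbf e=(\frac12,\frac12,\frac12)$. Distances are counted in nearest-neighbour steps. Each site carries $m$ orbitals and an occupation $s_R=\pm1$, for species A or B.

The block $H_{RR'}(s)$ of the Hamiltonian vanishes beyond distance $r$. It depends, in a translation-invariant way, only on the occupations within distance $r$ of $R$. This includes the muffin-tin orbital Hamiltonians of [1] with a structure matrix of finite range. We choose units with $\|H\|\le1$. Unless stated otherwise, $C$ denotes constants depending only on $m$ and $r$.

All random operators below are covariant under translations by $\mathbb Z^3$. Let $\tau(A)$ be the average of $\operatorname{tr}A_{RR}$ over the disorder and over the two sites of the cubic cell. Put $\|A\|_p=(\tau|A|^p)^{1/p}$, and let $\operatorname{rk}A$ be $\tau$ of the projection on the closed range of $A$. Since $\tau$ is a finite trace, the usual matrix rules hold for Hölder's inequality and for ranks of sums and products [8]. In particular, $\|A\|_1\le\|A\|\operatorname{rk}A$.

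Let $X$ be the first coordinate. The operators $j=i[H,X]$ and $\mathcal K=[X,[H,X]]$ have norm at most some $J=J(r)\ge1$. Define

$$N(E)=\tau\,1(H\le E),\qquad P=1(H\le E_F),\qquad \xi=(1-P)jP,\qquad K=\tau(P\mathcal K).$$

We also write $N$ for the density of states measure. The current spectrum $S$ is the positive measure on $(0,2]$ given by

$$\int e^{i\omega t}S(d\omega)=\tau\big(\xi^*e^{itH}\xi e^{-itH}\big).$$

It assigns the weight $|j_{ab}|^2$ to each transition from an occupied to an empty state. The Kubo conductivity measure and the dielectric function are

$$\sigma=D\,\delta_0+\frac{2S}{\omega},\qquad \epsilon(z)=1-\frac{4\pi}{z^2}\Big[K+\int\frac{2\omega\,S(d\omega)}{z^2-\omega^2}\Big].\tag{1}$$

The Drude weight $D$ is fixed by requiring $\sigma$ to have total mass $K$. At positive frequencies, $4\pi^2S=\omega^2\epsilon_2(\omega)\,d\omega$.

An unbroadened spectrum may consist of sharp lines, so we compare spectra in the bounded-Lipschitz distance

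$$d(\mu,\mu')=\sup\Big\{\Big|\int\psi\,d(\mu-\mu')\Big|:\ |\psi|\le1,\ |\psi'|\le1\Big\}.$$

It measures both the change of spectral weight and its displacement in frequency.

With $I_\delta=[E_F-\delta,E_F+\delta]$, our errors are expressed through

$$\theta(\rho)=\inf_{0<\delta\le1/2}\big[\rho\log(1/\delta)+\delta+N(I_\delta)\big].\tag{2}$$

Note that $\theta(\rho)\ge\rho\log(e/\rho)$, and that $\theta(C\rho)\le C\theta(\rho)$ for $C\ge1$. Call $E_F$ *regular* if $N(I_\delta)\le n_0\delta$ for some $n_0$ and all $\delta>0$. A monotone function is differentiable almost everywhere, so almost every $E_F$ is regular, whatever the alloy.

**Lemma 1.** *(a) If $E_F$ is regular, or if $N$ is Hölder continuous at $E_F$, then $\theta(\rho)=O(\rho\log(e/\rho))$.*

*(b) Suppose there are vectors $\mathbf u,\mathbf a$ with $\mathbf u\cdot\mathbf a>0$ such that the blocks $H_{R,R+\mathbf a}$ have uniformly bounded inverses, and $H_{R,R+\mathbf b}=0$ whenever $\mathbf b\ne\mathbf a$ and $\mathbf u\cdot\mathbf b\ge\mathbf u\cdot\mathbf a$. Then $\theta(\rho)=O(\sqrt\rho)$ uniformly in $E_F$.*

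*Proof.* For (a), take $\delta$ to be a suitable power of $\rho/2$.

Part (b) adapts the log-Hölder bound of Craig and Simon [9]. We may assume $|E_F|\le2$. For a cube $\Lambda$, the matrix $\big((H-E_F)_{R,R'+\mathbf a}\big)_{R,R'\in\Lambda}$ is block triangular when the sites are ordered by $\mathbf u\cdot R$. Its determinant has modulus at least $e^{-O(|\Lambda|)}$, and its norm is at most 3. It therefore has $O(|\Lambda|/\log(1/\delta))$ singular values below $\delta$.

After relabelling, this matrix differs from $H_\Lambda-E_F$ in $o(|\Lambda|)$ columns. Letting $\Lambda$ grow gives $N(I_\delta)=O(1/\log(1/\delta))$. Now take $\delta=e^{-1/\sqrt\rho}$. ∎

Our example will be the one-band model

$$H=h\mathcal A+\Delta s,\qquad h\ne0,\quad\Delta>0,\quad 8|h|+\Delta\le1,\tag{3}$$

where $\mathcal A$ is the nearest-neighbour adjacency matrix. It satisfies (b) with $\mathbf u=\mathbf a=\mathbf e$.

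## III. Short-range order in the alloys

SRO has been built into electronic structure calculations through the generalized augmented space theorem [10], the non-local coherent potential approximation [11], averaged clusters [12] and special quasirandom supercells [13]. Each method chooses particular higher correlations to accompany a given $\alpha$. In [1], one site is correlated with its eight neighbours and all other sites are independent.

We allow any *homogeneous* alloy, meaning any law of $s$ invariant under all lattice translations. At composition 50-50, $\alpha$ is the mean of $s_Rs_{R'}$ over nearest neighbours. A fraction $(1+\alpha)/2$ of the bonds then joins like atoms.

One example is the equilibrium alloy, with weight $\exp(\beta\sum s_Rs_{R'})$ summed over nearest-neighbour bonds. Its diffuse scattering peak $\chi(\beta)=\sum_R|\langle s_0s_R\rangle|$ is finite throughout the disordered phase $|\beta|<\beta_c$ [14].

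Call two Hamiltonians *$\rho$-close* if they are covariant on a common probability space, have range at most $r$ and norm at most 1, and have different rows at a mean fraction at most $\rho$ of the sites. We always take $0<\rho\le1$, replacing larger values by 1.

**Lemma 2.** *Each pair below has the same $N,S,K$ as a pair of $\rho$-close Hamiltonians, up to an overall factor 2 in (i) and (ii).*

| | First system | Second system | $\rho$ |
|---|---|---|---|
| (i) | B2 crystal | any homogeneous 50-50 alloy | $C(1+\alpha)$ |
| (ii) | equal mixture of the pure metals | any homogeneous alloy with law symmetric under A↔B | $C(1-\alpha)$ |
| (iii) | equilibrium alloy at $\beta$, $\lvert\beta\rvert<\beta_c$ | equilibrium alloy at $\beta'$ between 0 and $\beta$ | $C\chi(\beta)^2\lvert\alpha-\alpha'\rvert$ |
| (iv) | any homogeneous alloy | its open cube of $L^3$ cells, averaged over configurations | $C/L$ |

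*Proof of (i) and (ii).* An alloy with few wrong bonds may contain large domains of both perfect patterns, so it need not agree with either on most sites. We therefore use two copies.

Let $s^+$ and $s^-=-s^+$ be the two perfect patterns. Put $s'_R=s_{R+\mathbf e}$ in case (i), and $s'=-s$ in case (ii). Then $s'$ has the same law as $s$. Let $U$ exchange the two copies of the orbital space at the sites where $s_R\ne s^+_R$. It is covariant, unitary and commutes with $X$. Hence $U(H(s)\oplus H(s'))U$ has twice the $N,S,K$ of the alloy.

Call a bond wrong if it joins like atoms in case (i), or unlike atoms in case (ii). Suppose no wrong bond lies within distance $r+1$ of $R$. Then, within distance $r$ of $R$, the pair $(s,s')$ equals either $(s^+,s^-)$ or $(s^-,s^+)$. So row $R$ of our operator equals that of $H(s^+)\oplus H(s^-)$. By homogeneity, the remaining sites form a fraction at most $C(1\pm\alpha)$.

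*Proof of (iii).* Flipping one sublattice reverses the sign of $\beta$, so assume $0\le\beta'\le\beta$. The two random-cluster measures are stochastically ordered, and their clusters are finite with mean sizes $\chi(\beta')$ and $\chi(\beta)$ [15]. Averaging a monotone coupling over translations gives a stationary one.

Attach an independent fair sign to each site, and give each cluster the sign of its lexicographically first site. This produces both equilibrium alloys. They can differ at the origin only if its two nested clusters differ, which has probability at most $\chi(\beta)-\chi(\beta')$.

We use two standard inequalities for the ferromagnet [16]. The Lebowitz inequality $\langle s_0s_R;s_us_v\rangle\le\langle s_0s_u\rangle\langle s_Rs_v\rangle+\langle s_0s_v\rangle\langle s_Rs_u\rangle$ gives $d\chi/d\beta\le8\chi^2$. The Griffiths inequality, that all these covariances are nonnegative, gives $d\alpha/d\beta\ge1-\alpha^2$. Integrate both in finite volume and pass to the limit. Since $\alpha$ stays away from 1 for $\beta\le\beta_c$, we obtain $\chi(\beta)-\chi(\beta')\le C\chi(\beta)^2(\alpha-\alpha')$. Each changed occupation affects at most $C$ rows.

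*Proof of (iv).* Tile the lattice by cubes with a uniformly random offset, and delete all hopping between different cubes. ∎

## IV. The stability theorem

Primes refer to $H'$, and $\theta$ is computed from $H$ alone.

**Theorem 1.** *Let $H$ and $H'$ be $\rho$-close, with either the same Fermi level or the same electron number. Then*

$$\sup_E|N(E)-N'(E)|\le m\rho,\tag{4}$$

$$d(S,S')+|K-K'|\le C\,\theta(\rho),\tag{5}$$

$$d(\sigma,\sigma')\le C\,\theta(\rho)\log(e/\rho).\tag{6}$$

Inequality (4) is the standard rank inequality. The new statements are (5) and (6).

There are two possible sources of a logarithm. One is the Lipschitz test function, as in the theorem of Nazarov and Peller for functions of a single operator [17]. The other is the Fermi edge, as in Anderson's orthogonality catastrophe [18]. The proof of (5) shows that their contributions add rather than multiply.

**Lemma 3.** *Let $H_1,H_2$ be bounded self-adjoint covariant operators with $\|H_1-H_2\|_1\le v$. Let $a_1,a_2$ be covariant, with norm at most $J$. Define $\mu_i$ by*

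$$\int e^{i\omega t}d\mu_i=\tau(a_i^*e^{itH_i}a_ie^{-itH_i}).$$

*If $\psi$ is supported in $[-3,3]$ and $|\psi|,|\psi'|\le1$, then*

$$\Big|\int\psi\,d(\mu_1-\mu_2)\Big|\le C\big[v\log(e+1/v)+\|a_1-a_2\|_1\big].$$

*Proof.* Replacing $a_2$ by $a_1$ changes the Fourier transform of $\mu_2$ by at most $2J\|a_1-a_2\|_1$, uniformly in $t$. Also $\int|\hat\psi|\le C(\|\psi\|_{L^2}+\|\psi'\|_{L^2})\le C$. This accounts for the second term, so assume $a_1=a_2=a$.

Put $\nu=\mu_1-\mu_2$ and $V=H_1-H_2$. By Duhamel's formula, the Fourier transform of $\nu$ at $t\ge0$ is

$$i\int_0^t\tau\Big(e^{-i(t-u)H_2}a^*e^{i(t-u)H_2}\,\big[V,\,e^{iuH_1}ae^{-iuH_1}\big]\Big)\,du.$$

This is a convolution in time. Let $p_\eta(\omega)=\eta/[\pi(\omega^2+\eta^2)]$. Taking the Laplace transform gives

$$(p_\eta*\nu)(\omega)=\frac1\pi\operatorname{Re}\,i\,\tau\big(G(\omega)[V,F(\omega)]\big),$$

where

$$F=\int_0^\infty e^{-(\eta+i\omega)u}e^{iuH_1}ae^{-iuH_1}du,\qquad G=\int_0^\infty e^{-(\eta+i\omega)u}e^{-iuH_2}a^*e^{iuH_2}du.$$

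Write $V=W(\operatorname{sgn}V)W$ with $W=|V|^{1/2}$, so that $\|W\|_2^2\le v$. Then

$$|\tau(G[V,F])|\le\|GW\|_2\|WF\|_2+\|WG\|_2\|FW\|_2.$$

Time evolution preserves the operator norm of $a$. Plancherel's theorem therefore gives

$$\int\|WF\|_2^2\,d\omega=2\pi\int_0^\infty e^{-2\eta u}\big\|We^{iuH_1}ae^{-iuH_1}\big\|_2^2\,du\le\frac{\pi J^2v}{\eta}.$$

The other three factors obey the same bound. By Cauchy-Schwarz, and since each $\mu_i$ has mass at most $mJ^2$,

$$\int|p_\eta*\nu|\,d\omega\le2J^2\min(m,\,v/\eta).\tag{7}$$

It remains to remove the broadening. Let $y(\eta)=\int(p_\eta*\psi)\,d\nu$. Since $p_\eta=p_{\eta/2}*p_{\eta/2}$ and $\partial_\eta^2p_\eta=-\partial_\omega^2p_\eta$,

$$y''(\eta)=-\int(p'_{\eta/2}*\psi')\,(p_{\eta/2}*\nu)\,d\omega.$$

The first factor is bounded by $\|p'_{\eta/2}\|_{L^1}=4/(\pi\eta)$. So (7) gives $\eta|y''(\eta)|\le C\min(1,v/\eta)$, and in particular $\eta y'(\eta)\to0$ as $\eta\to0$. The same splitting, with (7) at $\eta=\frac12$, gives $|y(1)|+|y'(1)|\le Cv$. Hence

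$$\Big|\int\psi\,d\nu\Big|=\Big|y(1)-y'(1)+\int_0^1\eta\,y''(\eta)\,d\eta\Big|\le Cv\log(e+1/v).\qquad∎$$

We now prove Theorem 1, first with a common Fermi level.

*Proof of (4).* The operators $H-H'$, $j-j'$ and $\mathcal K-\mathcal K'$ have nonzero rows on a fraction at most $\rho$ of the sites. So they have rank at most $m\rho$ and trace norm at most $C\rho$. The ranges of $1(H\le E)$ and $1(H'>E)$ and the kernel of $H-H'$ have no nonzero vector in common. Counting dimensions with $\tau$ gives $N(E)\le N'(E)+m\rho$. The reverse inequality follows by symmetry.

*Proof of (5).* Smooth the Fermi step to

$$f_\gamma(E)=\frac12-\frac1\pi\arctan\frac{E-E_F}{\gamma}=\frac12-\frac1\pi\int_\gamma^\infty\operatorname{Re}\frac{1}{E-E_F-iy}\,dy.\tag{8}$$

The difference of the two resolvents at $E_F+iy$ has rank at most $m\rho$ and norm at most $2\min(1/y,1/y^2)$. Thus, for $\gamma\le1$,

$$\|f_\gamma(H)-f_\gamma(H')\|_1\le C\rho\log(e/\gamma).$$

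Take $\gamma=\delta^2$. The function $f_\gamma$ differs from the step by at most 1 on $I_\delta$, and by at most $\delta$ outside it. By (4), $N'(I_\delta)\le N(I_\delta)+2m\rho$. Optimizing over $\delta$ gives

$$\|P-P'\|_1\le C\theta(\rho),\qquad \|\xi-\xi'\|_1\le2J\|P-P'\|_1+\|j-j'\|_1\le C\theta(\rho).\tag{9}$$

The bound on $K-K'$ follows at once. For $S-S'$, extend the test function from $[0,2]$ to one supported in $[-1,3]$. Then apply Lemma 3 to $(H,\xi)$ and $(H',\xi')$, with $v=2m\rho$.

*Proof of (6).* We first show that

$$2\int S(d\omega)/\omega\le K,\tag{10}$$

that is, $D\ge0$. For a finite cluster, equality holds by the Thomas-Reiche-Kuhn sum rule. If $E_F$ is not an atom of $N$, then $\theta(\rho)\to0$ as $\rho\to0$. Cutting into large cubes and using (5) and Fatou's lemma then gives (10). At an atom, approach $E_F$ from above through non-atoms. The same argument applies to $H'$.

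For a test function $\phi$,

$$\int\phi\,d\sigma=\phi(0)K+2\int\psi\,dS,\qquad\psi(\omega)=\frac{\phi(\omega)-\phi(0)}\omega,$$

where $|\psi|\le1$ and $\omega|\psi'|\le2$. Split $\psi$ by a dyadic partition of unity $\zeta(\omega/\gamma)$, with $\gamma=2^{-n}$ and $\zeta$ smooth and supported in $[\frac12,2]$. By (10), the pieces with $\gamma<\rho$ contribute at most $C\rho$ in total.

For $\rho\le\gamma\le2$, put $Y=(H-E_F)/\gamma$. Fix real $f,g\in C_c^\infty$ with $0\le f\le1$, $f=1$ on $[-2,2]$, and $g(x)=x$ on the support of $f$. A transition across $E_F$ of frequency at most $2\gamma$ has both its energies within $2\gamma$ of $E_F$. So this piece equals $\int\zeta(x)\psi(\gamma x)\,\mu(dx)$, where $\mu$ is the measure of Lemma 3 for the pair $\big(g(Y),\,f(Y)\xi f(Y)\big)$. The new test function and its derivative are bounded uniformly in $\gamma$.

Any $F\in C_c^\infty$ is a Fourier series in $(x-i)/(x+i)$ with rapidly decreasing coefficients. The Cayley transforms of $Y$ and $Y'$ differ by rank at most $m\rho$, so their $n$th powers differ by at most $2m|n|\rho$ in trace norm. Therefore $\|F(Y)-F(Y')\|_1\le C_F\rho$, uniformly in $\gamma$. Lemma 3 and (9) now bound the change of each piece by $C\theta(\rho)$. There are $O(\log(e/\rho))$ pieces, which proves (6).

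*Equal electron number.* By (4), the interval between the two Fermi levels has $N'$-measure at most $m\rho$. Moving the Fermi level of $H'$ across it changes $K'$ by at most $Jm\rho$, and changes $S'$ by at most $2J^2m\rho$ in total variation. The functions $\psi$ above are bounded, so (5) and (6) persist. ∎

Charge transfer may also shift the potential parameters slightly on every site. The same order of error holds for such shifts.

**Proposition 1.** *Let $H,H'$ be covariant, with range at most $r$, norm at most 1 and $\|H-H'\|\le v\le\frac12$. Let their common Fermi level be regular for $H$. Then $d(S,S')+|K-K'|=O(v\log(1/v))$, with a constant depending only on $m,r,n_0$.*

*Proof.* For $\delta\ge v$ we have $N'(I_\delta)\le N(I_{\delta+v})\le2n_0\delta$. Summing over dyadic intervals gives $\|P-f_v(H)\|_1=O(v\log(1/v))$, and likewise for $H'$.

The same summation shows that, for $y\ge v$, both resolvents at $E_F+iy$ have squared 2-norm $O(\min(1/y,1/y^2))$. The resolvent identity, Hölder's inequality and (8) then give $\|f_v(H)-f_v(H')\|_1=O(v\log(1/v))$. Hence $\|P-P'\|_1$ has this order too. Since $j-j'$ and $\mathcal K-\mathcal K'$ have norm $O(v)$, Lemma 3 completes the proof. ∎

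## V. Effect of SRO on the density of states

Lemma 2 and (4) bound the change of $N$ by $C\rho$ in all four comparisons. Near complete order this is the exact order for every alloy in the one-band model.

**Theorem 2.** *For model (3) and every homogeneous 50-50 alloy,*

$$8h^2\Delta^2(1+\alpha)\le\sup_E|N(E)-N_{B2}(E)|\le C(1+\alpha).$$

*Proof.* Only the lower bound remains. The lattice is bipartite, so the only term of $\tau(H^4)$ that depends on the arrangement is

$$2h^2\Delta^2\,\tau(\mathcal As\mathcal As)=16h^2\Delta^2\alpha.$$

Thus $\int E^4\,d(N-N_{B2})=16h^2\Delta^2(1+\alpha)$. Integration by parts on $[-1,1]$ bounds this integral by $2\sup|N-N_{B2}|$. ∎

## VI. Optical properties

Lemmas 1 and 2 and Theorem 1 give our main result.

**Theorem 3.** *Let $E_F$ be regular for the first system of the corresponding row of Lemma 2. This holds for almost every $E_F$. Then $d(S,S')+|K-K'|$ is at most a constant times:*

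1. *$(1+\alpha)\log\frac{e}{1+\alpha}$, between any homogeneous 50-50 alloy and the B2 crystal;*
2. *$(1-\alpha)\log\frac{e}{1-\alpha}$, between any homogeneous A↔B symmetric alloy and the segregated mixture;*
3. *$|\alpha-\alpha'|\log\frac e{|\alpha-\alpha'|}$, between two equilibrium alloys in the disordered phase;*
4. *$L^{-1}\log(eL)$, between any homogeneous alloy and its averaged open cube.*

*The constant depends only on $m,r,n_0$, and in case 3 also on $\chi(\beta)$. For $\sigma$ the same bounds hold with one more logarithm. Under the hypothesis of Lemma 1(b), $d(S,S')+|K-K'|=O(\sqrt\rho)$ at every Fermi level, with $\rho$ as in Lemma 2.*

By (1), these bounds pass to $\epsilon(z)$ at each fixed $z$ with $\operatorname{Re}z>0$ and $\operatorname{Im}z>0$. They also pass to the reflectivity $|(\sqrt\epsilon-1)/(\sqrt\epsilon+1)|^2$. Indeed, $\epsilon=1-4\pi\int\sigma(d\omega)/(z^2-\omega^2)$ with $\sigma\ge0$. So $\operatorname{Im}\epsilon\ge c_zK$ and $|\epsilon-1|\le C_zK$ for positive constants $c_z,C_z$. This keeps $\epsilon$ in the closed upper half-plane and away from zero, where the reflectivity is Lipschitz in $\epsilon$.

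Case 4 is also a computational method: diagonalize open cubes drawn from the alloy and average their spectra. The result is positive and obeys the sum rule exactly. Averaging $n$ independent cubes adds an expected error $O(n^{-1/2})$, because the cumulative spectral weights have bounded variance.

We now show that the logarithm cannot be removed. The *random antisite alloy* is obtained by choosing one of the two B2 patterns with equal probability and reversing each occupation independently with probability $c$. It is homogeneous, with $1+\alpha=4c(1-c)$.

**Theorem 4.** *(a) In model (3), let $E_F$ lie inside a band of the B2 crystal, so that $\Delta<|E_F|<\sqrt{\Delta^2+64h^2}$. There is $b>0$ such that, for small $c$, the random antisite alloy satisfies*

$$d(S,S_{B2})\ge b\,(1+\alpha)\log\frac1{1+\alpha}.$$

*(b) For the pure metal $H=h\mathcal A$ with $|E_F|<8|h|$, there is $b>0$ such that the open cube satisfies $d(S_L,S)\ge b\log L/L$ for large $L$.*

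*Both bounds also hold for $\sigma$.*

*Proof of (a).* The B2 Hamiltonian $H_0$ has bands $\pm E(k)$, where

$$E(k)^2=\Delta^2+64h^2\prod_{i=1}^3\cos^2(k_i/2).$$

There are no critical points inside either band, so $E_F$ is regular. We take $E_F>0$; the other sign is treated in the same way. Since $j$ conserves $k$, the measure $S_{B2}$ is supported in $\omega\ge2\Delta$.

Fix a smooth nonzero $\varphi$ supported in $(1,2)$, with $0\le\varphi\le1$. For dyadic $\gamma\le\Delta/4$, put

$$f(E)=\varphi\Big(\frac{E_F-E}\gamma\Big),\qquad g(E)=\varphi\Big(\frac{E-E_F}\gamma\Big),\qquad B_\gamma(H)=g(H)\,j\,f(H).$$

Then $B_\gamma(H_0)=0$. The windows for different $\gamma$ are disjoint, so

$$S((0,\Delta])\ge\sum_\gamma\|B_\gamma(H)\|_2^2.\tag{11}$$

*Step 1: one antisite.* Let $H_d=H_0+\lambda|0\rangle\langle0|$, with $|\lambda|=2\Delta$. We claim that the ordinary Hilbert-Schmidt norm satisfies $\|B_\gamma(H_d)\|_{HS}\ge b_0>0$ for all $\gamma$ below some $\gamma_0>0$.

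Let $\Pi$ project on the functions odd under $X\to-X$. On these functions $H_d=H_0$. Let $P_-$ project on the lower band of $H_0$, and let $j_0$ be the intraband part of $j$. Then $j_0$ commutes with $H_0$, the vector $j_0|0\rangle$ is odd, and $jf(H_0)=j_0f(H_0)+P_-jf(H_0)$. Therefore

$$\|B_\gamma(H_d)\|_{HS}\ge\|Z\|_{HS}-J\|Z'\|_{HS},\qquad Z=g(H_d)j_0f(H_0)\Pi,\quad Z'=g(H_d)P_-.$$

Write $|g\rangle=g(H_d)|0\rangle$ and $|f\rangle=f(H_0)j_0|0\rangle$. Direct calculation gives

$$H_dZ-ZH_0=\lambda|g\rangle\langle f|,\qquad H_dZ'-Z'H_0=\lambda|g\rangle\langle0|P_-.$$

In the first equation, all energies involved lie within $2\gamma$ of $E_F$. The left side thus has Hilbert-Schmidt norm at most $4\gamma\|Z\|_{HS}$.

In the second equation, the energies of $H_d$ exceed $\Delta$ and those of $H_0$ are at most $-\Delta$. Hence $Z'=\lambda\int_0^\infty e^{-uH_d}|g\rangle\langle0|P_-e^{uH_0}du$, and $\|Z'\|_{HS}\le|\lambda|\,\||g\rangle\|/(2\Delta)$. Together these give

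$$\|B_\gamma(H_d)\|_{HS}\ge|\lambda|\,\big\||g\rangle\big\|\Big(\frac{\||f\rangle\|}{4\gamma}-\frac J{2\Delta}\Big).\tag{12}$$

The squared norm of $|f\rangle$ is the Brillouin-zone average of

$$f(E(k))^2\,(\partial_{k_1}E)^2\;\tfrac12\big(1\pm\Delta/E(k)\big).$$

The Fermi surface is smooth, and by cubic symmetry $\partial_{k_1}E$ does not vanish identically on it. So $\||f\rangle\|^2\ge b_1\gamma$ for some $b_1>0$.

The local density of states of $H_0$ is likewise smooth and positive near $E_F$. Its diagonal Green function $G_0(E+i0)$ is therefore continuous there, with nonzero imaginary part. The local density of states of $H_d$ is $|\operatorname{Im}G_0|/(\pi|1-\lambda G_0|^2)$, which is bounded below near $E_F$. So $\||g\rangle\|^2\ge b_2\gamma$ for some $b_2>0$. Substitution in (12) proves the claim.

*Step 2: a finite concentration.* By Jackson's theorem, $f$ and $g$ can be approximated on $[-1,1]$ by polynomials of degree $n$ with error $C(\gamma n)^{-4}$. Consequently, if two configurations agree within distance $\ell$ of $R$, the rows of their $B_\gamma$ at $R$ differ in Euclidean norm by at most $C(\gamma\ell)^{-4}$.

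Call an antisite isolated if no other lies within distance $2\ell$. Take $\ell=\lfloor\kappa c^{-1/3}\rfloor$, with $\kappa$ small enough that isolated antisites have density at least $c/2$. Let $\ell^{-1/2}\le\gamma\le\gamma_0$. The row estimate has two consequences:

- By comparison with $B_\gamma(H_0)=0$, the rows of $B_\gamma(H_d)$ farther than $\ell$ from the defect have total squared norm at most $C\gamma^{-8}\ell^{-5}\le C/\ell$.
- Within distance $\ell$ of an isolated antisite, the rows of $B_\gamma(H)$ differ from the single-defect rows by total squared norm at most $C\ell^3(\gamma\ell)^{-8}\le C/\ell$.

For small $c$, the ball of radius $\ell$ around each isolated antisite therefore carries squared norm at least $b_0^2/4$. These balls are disjoint, so $\|B_\gamma(H)\|_2^2\ge b_0^2c/8$.

The number of admissible dyadic $\gamma$ is $\frac16\log_2(1/c)-O(1)$. By (11), $S((0,\Delta])$ is at least a positive multiple of $c\log(1/c)$.

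Finally, test $S-S_{B2}$ against $\psi(\omega)=\min\big(\Delta,(2\Delta-\omega)_+\big)$, which vanishes on the support of $S_{B2}$. For $\sigma$, use $\omega\psi/3$. Fixing the electron number instead of $E_F$ changes the result by only $O(c)$.

*Proof of (b).* In the bulk, $j$ commutes with $H$, so $S=0$. Put $M=2L$, and let $\mathcal A_1$ be the adjacency matrix of a path of $M$ sites. In doubled coordinates, $h\,\mathcal A_1\otimes\mathcal A_1\otimes\mathcal A_1$ is the direct sum of four mirror images of the open cube. Its current operator is $h\,j_1\otimes\mathcal A_1\otimes\mathcal A_1$, where $j_1=i[\mathcal A_1,X]$.

The eigenvalues of $\mathcal A_1$ are $2\cos q_a$, with $q_a=\pi a/(M+1)$. The commutator $[\mathcal A_1,j_1]$ is supported on the two end sites. Evaluating it between eigenvectors gives, for $a-a'$ odd,

$$|\langle a|j_1|a'\rangle|=\frac{2\sin q_a\sin q_{a'}}{(M+1)\,|\cos q_a-\cos q_{a'}|}.$$

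Away from the band edges, this is at least a positive constant times $1/|a-a'|$.

For a fixed positive fraction of the $M^2$ transverse modes, the transverse factor is close to 4. Then $E_F$ lies inside the corresponding one-dimensional band, a fixed distance from its edges. For each such mode, the sum of $|a-a'|^{-2}$ over occupied-empty pairs of odd difference near $E_F$ is of order $\log M$. The total mass of $S_L$ is therefore at least $b\log L/L$. Test against 1 for $S$, and against $\omega/2$ for $\sigma$. ∎

The logarithms in Theorem 4 come from low-frequency absorption. In (a) this is the familiar Drude tail. In (b) it is the Drude weight displaced by open boundaries, which has been studied in chains [19].

## VII. Conclusion and comments

The comparison of sensitivities made numerically in [1] now has a sharp form. For random antisites in the one-band B2 metal, the density of states changes by exactly the order $1+\alpha$. The absorption spectrum changes by exactly the order $(1+\alpha)\log\frac1{1+\alpha}$. At a regular Fermi level no homogeneous arrangement can exceed this order, whatever the higher correlations, the finite number of orbitals or the disorder strength. The same theorem gives the optimal convergence rate of open clusters.

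The results extend to positive temperature. The absorption spectrum $S_T$ is the average of $S$ over $E_F$, weighted by minus the derivative of the Fermi function. This weight is at most $1/(4T)$, so the average of $N(I_\delta)$ is at most $m\delta/(2T)$. Taking $\delta=\rho T/2$ in (2) gives

$$d(S_T,S_T')\le C\rho\log\frac e{\rho T}\qquad(0<T\le1)$$

at every common chemical potential.

The bounds concern distributions of spectral weight, not pointwise values on the real axis. They apply to a given Hamiltonian: Proposition 1 controls the effect of a self-consistent shift of the potentials, but does not compute that shift. The constant in case 3 of Theorem 3 diverges at the ordering transition. For $\sigma$, one logarithm separates our upper and lower bounds. We do not know whether $\sqrt\rho$ is optimal at exceptional Fermi levels.
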